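# Explorability and ω-explorability of parity automata are EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nondeterministic automaton is *explorable* if finitely many runs, built on the fly, suffice to accept every word of its language. It is *ω-explorable* if countably many suffice. Both properties were known to be decidable only for a few low parity indices. We prove that both are decidable, and EXPTIME-complete, for all parity automata. The main tool is a characterisation of the finite-state behaviours that a finite ordered population of tokens can carry out.

## 1. Introduction

Let A = (Q, Σ, q₀, Δ, Ω) be a complete nondeterministic parity automaton. Priorities are on states, and a run accepts if the greatest priority seen infinitely often is even. Priorities on transitions can be moved to states at polynomial cost.

A *resolver* is a map σ: Σ\* → Q with σ(ε) = q₀ and (σ(u), a, σ(ua)) ∈ Δ for all u and a. It is *finite-state* if σ(u) is a function of the state that some deterministic finite automaton reaches on u. Let W(σ) be the set of infinite words on which σ builds an accepting run. A family of resolvers *covers* a language L if L is contained in the union of their sets W(σ).

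The automaton A is *explorable* if finitely many resolvers cover L(A), and *ω-explorable* if countably many do. Coverage by one resolver is history-determinism.

### Previous results

Hazard and Kuperberg [5] introduced both notions, and used the work on population control by Bertrand, Dewaskar, Genest, Gimbert and Godbole [1] to study them. The best known results are due to Hazard, Idir and Kuperberg [6]:

- Explorability is EXPTIME-complete for priorities in [0,2].
- ω-explorability is EXPTIME-complete for safety and coBüchi automata.
- General explorability reduces to priorities [1,3], and general ω-explorability reduces to Büchi automata.

To my knowledge, decidability has remained open in both of these last cases.

### New result

**Theorem 1.** Given A and a nondeterministic parity automaton for a language L, one can decide in exponential time whether finitely many resolvers of A cover L, and whether countably many do. In both cases, if a cover exists, then one exists consisting of finite-state resolvers.

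With the lower bounds of [5, 6], it follows that **explorability and ω-explorability of parity automata are EXPTIME-complete**, even when the number of priorities is part of the input.

Theorem 1 also puts population control with parity objectives in EXPTIME. In that problem a controller chooses letters, an opponent moves k tokens, and the run of every token must satisfy a parity condition. By determinacy, the controller wins for all k exactly when no finite family of resolvers covers Σ^ω in the automaton with all priorities increased by one.

### Method and credits

The problem can be restated through Brenguier's correspondence between strategies and assumptions [2]. A strategy is measured by the weakest assumption on the environment under which it wins, and extremal assumptions correspond to undominated strategies. For a resolver σ, the weakest input assumption is W(σ). Explorability therefore asks whether a language is a finite union of sufficient assumptions.

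Our proof also considers extremal objects, although no theorem of [2] is needed. Supposing that no population of tokens suffices, we strengthen the assumptions on the environment as far as possible while this remains true (§4.2). Under these assumptions we choose a population that further tokens cannot improve (Lemma 3). Then we improve it.

Several other ideas have precedents.

- Replacing a finiteness requirement by an ω-regular one that is exact for finite-memory strategies is the method of [1], and of [3] for order constraints.
- The measure in Lemma 4 resembles a parity progress measure [7].
- The compactness argument in §4.2 is in the spirit of Leung [9].
- Lemma 9 adapts the tracking lists of [1] and the oldest-run strategy of [8].

The upper bounds use only standard outside results [4, 10]: determinisation into parity automata with exponentially many states and polynomially many priorities, finite-memory determinacy of finite ω-regular games, latest appearance records, and the solution of parity games with N vertices and d priorities in time N^{O(d)}.

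## 2. Tokens

In §§2–4, Q is an arbitrary set of n ≥ 1 states.

For a word w, let red(w) keep only the first occurrence of each letter. An *order* is a repetition-free word over Q. We identify a prefix of an order with its set of letters. A *move* is a repetition-free word

m = (p₁,p′₁) ⋯ (p_l,p′_l)

over Q × Q. It goes from the order red(p₁⋯p_l) to the order red(p′₁⋯p′_l).

Graphs are finite directed multigraphs. A *graph over G* is a graph H with a homomorphism to G that is injective on the outgoing edges of each vertex. Thus H is a partial deterministic automaton reading paths of G. It is *complete* if it is nonempty and these injections are bijections.

A *token* on G is a map z from the vertices of G to Q. Its *step* on an edge x → x′ is (z(x), z(x′)). Tokens lift to graphs over G. For a finite list Z of tokens:

- Z(x) is the set of states occupied at x;
- the *order* of Z at x is red of its sequence of states;
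- the *move* of Z on an edge is red of its sequence of steps.

A *team* over G is a graph over G with an initial vertex and a list of tokens. In other words, it is a finite-memory strategy for moving finitely many ordered tokens.

### 2.1 Reserves

A sequence c₁⋯c_s is a *padding* of d₁⋯d_r if c_i = d_{f(i)} for some f with red(f(1)⋯f(s)) = 1 2 ⋯ r. Padding is transitive. If the states of one list form a padding of the states of another, the first can *imitate* the second: its token i copies token f(i). The two lists then make the same moves.

For a list Y = y₁⋯y_k and N ≥ 1, define the list

Y^[N] = (y₁)^N (y₁y₂)^N ⋯ (y₁⋯y_k)^N.

It is a padding of Y.

**Lemma 2.** At any vertex, let c be the sequence of states of Y^[N], or of the part of Y^[N] before the first copy of some y_j. Then c is a padding of every d ∈ Q\* with |d| ≤ N and red(d) = red(c).

*Proof.* Write d = q₁u₁⋯q_r u_r, where red(d) = q₁⋯q_r and u_i ∈ {q₁,…,q_i}\*. The first occurrence of q_i in c ends the first repetition in one of the displayed blocks. Each of the other N−1 repetitions in that block contains q₁,…,q_i, so u_i embeds in them as a subsequence.

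This embeds d in c and matches first occurrences. Let f send each embedded position to its position in d, and every other position to the first occurrence in d of its state. ∎

So a team with enough reserves can switch at any time to any team of bounded size that starts with the current order.

### 2.2 Threads and exits

Let G be strongly connected with at least one edge, and let Z be a list on G. Two tokens *meet* if they agree at some vertex. The classes of the equivalence on Z generated by meeting are the *threads*. There are at most n threads, and every state in Z(x) belongs to exactly one of them.

An extra token can *ride* from any token of a thread to any other. Fix a shortest chain of meetings between the two. The rider follows each token of the chain until it arrives at the vertex where that token meets the next one. This needs finite memory. The ride finishes along any concatenation of |Z| paths that each use every edge of G.

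An *exit* consists of a token y, a *home* token z ∈ Z, and a nonempty set of edges called *jumps*. For each jump x → x′ we require y(x′) = z(x′), and we specify a *landing state* in Z(x′) outside the thread of z. The *proper step* of y on a jump goes from y(x) to the landing state. On other edges it is the ordinary step of y. Informally, y travels to another thread and is then teleported home.

We will use the next lemma twice. A *setting* consists of the following data.

- A nonempty class of pairs (G,Z) as above.
- A reflexive and transitive notion of *extension*. In an extension (G′,Z′) of (G,Z), the graph G′ is over G and maps onto G, and Z′ begins with the lift of Z.
- For each pair and each edge, a set of *permitted* steps. It contains the steps of Z and can only grow under extension.

These data must satisfy:

**(E)** If H is complete over G, and t is a token on H making only permitted steps, then (G′, Zt) is an extension of (G,Z) for some subgraph G′ of H.

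An exit is *permitted* if all its proper steps are.

**Lemma 3 (saturation).** In any setting there are a pair (G,Z), a vertex b, and a numbering 1, 2, … of the threads such that every extension (G′,Z′) has the following properties.

(a) Z′(x) = Z(b) at every vertex x over b. We call these the *base vertices*.

(b) Every thread of Z′ contains exactly one thread of Z, and so inherits its number.

(c) Every permitted exit has a landing state in a thread numbered lower than its home thread.

*Proof.* Choose (G,Z,b) to maximise |Z(b)| and, subject to this, to minimise the number of threads. Maximality gives (a). Hence every new token in an extension meets an old one. Old meetings persist because G′ maps onto G, and minimality forbids threads to merge. This gives (b).

The *type* of an exit is its home thread together with the set of threads of its landing states. Permitted exits lift to extensions and keep their types. There are finitely many types, so after passing to an extension we may assume that no further extension has a permitted exit of a new type.

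Suppose there is a nonempty set C of threads, each of which is the home thread of a permitted exit landing only in C. Choose one such exit for each thread of C. Let a token t start in a thread of C and repeat the following stages:

1. Ride to the home token of the exit chosen for the current thread.
2. Follow that token until reaching the end vertex of a jump of the exit.
3. Follow the proper steps of the exit through its next jump.

This defines a complete graph over G, on which t makes only permitted steps. Take the extension (G′,Zt) given by (E). Since G′ maps onto G, repeating a closed walk through all edges of G′ finishes every stage. So t meets two different threads on G′, contradicting (b).

Thus every nonempty set C of threads contains a thread all of whose permitted exits have a landing state outside C. Starting with all threads, repeatedly remove such a thread and give it the next number. This gives (c). ∎

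## 3. The monitor

Some infinite sequences of moves cannot be made by finitely many tokens. For example, repeating (b,b)(a,a)(a,b) drains state a forever. We define a finite automaton that detects such obstructions.

A *monitor state* for an order o is a triple (P,χ,μ), where:

- P is a nonempty prefix of o, whose last letter is called its *top*;
- χ: P → {1,…,n} is a colouring;
- the mode μ is *open*, *closed* or *locked*.

On a move m = (p₁,p′₁)⋯(p_l,p′_l) from o, the monitor proceeds deterministically.

**Scope.** The *scope* is a prefix of m, say of length j. In open mode it is the longest prefix all of whose sources lie in P. In the other modes it ends with the first pair whose source is the top of P. In every mode its set of sources is exactly P.

**Collision.** A *collision* occurs if there are g < h ≤ j with p′_g = p′_h and χ(p_g) ≠ χ(p_h). Take the least such h; the colour χ(p_g) is then uniquely determined. The collision is *downward* if χ(p_g) < χ(p_h), and *upward* otherwise.

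**Update.** The *retained* pairs are the first h−1 pairs if there is a collision, and the whole scope otherwise. Their targets form the new prefix P′. The new colouring χ′ gives each of these targets the colour of its source.

A locked monitor stays locked. Any other monitor becomes open after a downward collision, becomes closed after an upward collision, and keeps its mode if there is no collision.

**Quiet and loud steps.** A step is *quiet* if there is no collision and:

- in open mode, either j = l or p′_{j+1} ∉ P′;
- in the other modes, p′_j ∉ {p′₁,…,p′_{j−1}}.

All other steps are *loud*. An infinite sequence of consecutive moves is *descending* if some monitor run, started at some time in some state, has infinitely many loud steps. This is an ω-regular property.

In the example above, the open monitor with χ(b) = 1 and χ(a) = 2 has a downward collision at every step.

**Lemma 4.** The sequence of moves of a fixed finite list of tokens is never descending, however the tokens are moved.

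*Proof.* Give each q ∈ P the value 2χ(q), except that the top has value 2χ(q)−1 when the mode is not open. Give states outside P the value 2n+1. The *signature* is the sequence of values of the tokens, cut off after the first odd value if there is one.

Call a pair of m *still* if its source and target have the same even value. All tokens before the first one that uses a non-still pair keep their even values. It is therefore enough to examine the first non-still pair.

- *Open mode, no collision.* The scope is still. If j < l, pair j+1 has source value 2n+1. The value stays the same in a quiet step and drops in a loud one.
- *Downward collision, next mode open.* The first h−1 pairs are still. Along pair h the value drops from at least 2χ(p_h)−1 to 2χ(p_g).
- *Next mode not open.* Let f index the first retained pair whose target is the top of P′. All earlier pairs are still. Pair f has target value 2χ(p_f)−1. Its source has value 2χ(p_f), unless the old mode was not open and f = j. That exception is exactly the quiet case, and then the two values are equal and odd.

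So quiet steps preserve the signature and loud steps decrease it lexicographically. There are only finitely many signatures. ∎

## 4. The realisation theorem

A *system* is a graph T with an order o(v) at each vertex, and a move from o(v) to o(v′) on each edge v → v′. Graphs over T inherit these labels. A team over T is *exact* if its orders and moves equal the labels. It *follows* a path if it can read that path from its initial vertex.

**Theorem 5.** If no infinite path of a system T is descending, then for every vertex v some exact team follows all paths from v.

The proof occupies this section. We use induction on the *width* of T, the greatest length of its orders. For width zero the empty list works.

### 4.1 Realisable sets

Regard finite paths as words over the edges of T. For a graph G over T, let Paths(G) be the set of images of its finite paths. A set K of paths is *realisable* if there are finitely many exact teams such that each path in K is followed by one of them.

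Single edges are realisable: use one token for each pair of the move. Realisable sets are closed under subsets and finite unions.

**Lemma 6.** Let K be realisable, r ≥ 1, and v a vertex. Then a single exact team follows all paths from v that are concatenations of at most r members of K. In particular, realisable sets are closed under concatenation.

*Proof.* Take teams for K and for all single edges, and include all their versions with other initial vertices. Say this gives s teams. The paths they follow form a factor-closed set.

Process a path in epochs. At the start of an epoch, start simulating all these teams that begin at the current vertex, and imitate one of them. When it cannot read the next edge, switch to a surviving simulation that can. If there is none, start a new epoch before that edge.

Each epoch is as long as possible, so factor-closure bounds the number of epochs by r. There are therefore at most rs switches, each between teams with the same current order. Lemma 2 and induction on the number of remaining switches give one exact team. ∎

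It remains to prove that Paths(T) is realisable. **Suppose it is not.**

### 4.2 Extremal assumptions

An *assumption* is a nonempty, regular, factor-closed set of paths of T. By Zorn's lemma, choose a maximal family 𝓕 of assumptions that contains Paths(T), is closed under finite intersections, and has no realisable member.

Call a set K of paths *small* if K ∩ F is realisable for some F ∈ 𝓕, and *large* otherwise. By maximality, the large assumptions are exactly the members of 𝓕.

Small sets are closed under subsets and finite unions. They are also closed under concatenation, by Lemma 6 and the inclusion

KK′ ∩ F ∩ F′ ⊆ (K ∩ F)(K′ ∩ F′).

A *scenario* is a graph G over T such that Paths(G) is large, while Paths(G₀) is small for every proper subgraph G₀. Every graph over T with a large path set contains a scenario. We need three facts about a scenario G.

**(S1)** *G is strongly connected and has an edge.* Its paths are concatenations of boundedly many single edges and paths inside strongly connected components. Hence some component has a large path set.

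**(S2)** *If H is over G and Paths(H) is large, then H contains a scenario, and every such scenario maps onto G.* Indeed, the image of such a scenario has a large path set. This applies when H is complete over G, since then Paths(H) = Paths(G).

**(S3)** *If K is small, there is a scenario G₁ over G for which K ∩ Paths(G₁) is realisable.* Choose F ∈ 𝓕 with K ∩ F realisable. The product of G with a trim deterministic automaton for F has path set Paths(G) ∩ F ∈ 𝓕. Apply (S2).

Call a nonempty list on a scenario *legal* if its move on every edge is a prefix of the label. The orders on a scenario are nonempty, since otherwise the empty list would be exact. So the token that always occupies the first state of the order forms a legal list. No list on a scenario makes the entire label on every edge, because Paths(G) is not realisable.

Scenarios with legal lists form a setting. An extension is any scenario over the given one, with a legal list that begins with the given list. A step is permitted if appending it to the steps of the list still gives a move that is a prefix of the label. Property (E) follows from (S2).

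Apply Lemma 3. From now on all pairs are extensions of the resulting saturated pair.

The *rank* of a monitor state at a vertex v of T is the greatest number of loud steps in its runs along finite paths from v. Ranks are finite, since otherwise some cycle of the product of T with the monitor would contain a loud step. Ranks never increase along a run, and they decrease at loud steps.

A pair (G,Z) and a vertex x of G determine the monitor state

η(G,Z,x) = (Z(x), colouring by thread numbers, open).

**Choose (G,Z,s) so that η := η(G,Z,s) has the least possible rank.** We will contradict either this choice or saturation.

### 4.3 Teams for quiet runs

A team *tracks* a monitor run if it starts with order P and its move at each step is the scope. Call a monitor state *full* if it is open and P is the whole order.

**Claim A.** For each non-full monitor state at a vertex of T, some team tracks all quiet runs from that state.

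*Proof.* Form a system T⁻ whose vertices are the vertices of T paired with non-full monitor states, and whose edges are the quiet steps. Quiet steps preserve the mode and non-fullness. In open mode, take P as the order and the scope as the move. In the other modes, take P without its top and the scope without its last pair.

These are prefixes of the labels in T, and T⁻ has smaller width. Call the first state omitted from an order its *ceiling*. By quietness, the first pair omitted from each move goes from ceiling to ceiling.

Consequently a monitor run in T⁻ is also a monitor run in T, with the same scopes and the same loud steps. So T⁻ has no descending path, and by induction it has exact teams. In open mode use such a team as it is. In the other modes append a token that follows the ceiling. ∎

**Claim B.** After replacing G by a scenario over it, and Z and s by lifts, some team over G tracks all quiet runs from η along paths from s.

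The replacement does not change η.

*Proof.* By Claim A we may assume η is full. Its quiet runs then stay full.

A *tour* is a path from s to s that uses every edge of G and has no proper prefix with this property. A *period* is a concatenation of |Z| tours. Every path from s splits uniquely into periods followed by a proper prefix of a period.

A prefix of a tour is a concatenation of at most two single edges and two paths that each miss some edge of G. So the images of prefixes of periods form a small set. By (S3) and Lemma 6, there are a scenario G₁ over G and an exact team Y that follows all those images that occur in G₁.

Every token of Y starts in Z(s). Give it a home token in Z with the same state at s.

On G₁, use Z followed by two copies of Y, computing periods in G. The copies take turns. In each period one copy plays Y, while the tokens of the other ride home along Z. The combined move is the entire label.

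During a quiet period every token keeps its monitor colour. At the end of the period Z occupies the whole order. So each token that played Y shares a state with a token of its home thread, and its ride home finishes during the next period. The two copies can therefore alternate for as long as the run is quiet. ∎

### 4.4 The probe

Along a path from s, define the *modified run* as follows. Run the monitor from η, and change its mode to locked immediately after the first loud step. The number of loud steps in a modified run is bounded.

**Claim C.** There is a team y₁⋯y_k, the *probe*, that behaves as follows along every path from s. Initially all its tokens are *active*. At each step, the move of the active tokens is the scope of the modified run. If there is a collision at pair h, the first active token making that step is the *culprit*, and it and all later tokens cease to be active.

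In particular, the active tokens form a prefix of the list, occupy exactly P, and keep their colours.

*Proof.* We first construct such teams for all locked states, by induction on rank, and then for η. The construction is the same each time.

Take a team Y for the quiet runs, from Claim A or B. For each possible first loud step, let X be a list with one token for each pair of its scope. Let N bound the sizes of the teams already built for the resulting locked states, and let N′ bound the sizes of the lists X^[N].

Play Y^[N′] while the run is quiet. By Lemma 2 it can imitate X^[N] for the loud step. The tokens that remain active form a padding of X^[N] if there is no collision, and otherwise of the part of X^[N] before the first copy of its h-th token. By Lemma 2 again, they can imitate the team for the next locked state.

Imitation preserves the required behaviour. The first imitator of a culprit is the new culprit, and the tokens before it form a padding of the tokens that remain active. ∎

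Give each y_i a home token in Z that has the same state at s. The colour of y_i is the number of its home thread.

A *trial* runs the probe from s until the modified run is locked and P = Z(x), where x is the current vertex. Throughout a trial,

(1) Z(x) ⊆ P, and χ agrees on Z(x) with the thread numbers.

To check this, note that the move of Z is a prefix of the label. It lies within the scope: in open mode because Z(x) ⊆ P, and in locked mode because Z(x) is a proper prefix of P. It contains no collision, since tokens of Z that meet lie in the same thread. Hence it is retained, and (1) persists.

Define a complete graph H over G by repeating the following procedure.

- Run a trial. A token that ceases to be active is teleported to its home token at the end of that step, and then follows it.
- When the trial ends, (1) shows that every active token shares a state with a token of its home thread. Let it ride home.
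- Wait until all tokens are home and the vertex is s. Then launch the next trial.

The y_i are now tokens on H. By (S2), choose a scenario G′ ⊆ H.

### 4.5 The contradiction

Let i be the least index of a culprit on an edge of G′, or k+1 if there is none. Put Z′ = Z y₁⋯y_{i−1}.

None of y₁,…,y_{i−1} is teleported on G′. On each edge, those that are active form a prefix of the active list, so their move is a prefix of the label. The others copy steps of Z. Thus Z′ is legal, and (G′,Z′) is an extension.

**Case 1: G′ contains no loud step of a trial.** Then Z′ contains the whole probe. Leaving the open stage of a trial requires a loud step. Since G′ is strongly connected, it lies wholly between trials, wholly in the locked stage, or wholly in the open stage.

It cannot lie between trials. It maps onto G, so all rides finish and a trial is launched.

In the locked stage, Z′(x) = P strictly contains Z(x) at every vertex. This contradicts Lemma 3(a).

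In the open stage, the monitor is full either everywhere or nowhere. If it is full, Z′ makes the entire label on every edge, which is impossible on a scenario. Otherwise append a token that occupies the first state outside P. By quietness the resulting list is legal, and it contradicts Lemma 3(a).

**Case 2: G′ contains a loud step of a trial.** A trial has boundedly many loud steps, so G′ contains a launch. Hence each probe token meets its home token on G′. By Lemma 3(b), the thread number of each probe token in Z′ equals its colour. Also, every step of a trial in G′ can be reached within G′ from the launch of that trial.

Suppose first that G′ contains no collision. Follow a trial in G′ through its first loud step, to a vertex x. The unmodified run from η is then in state η(G′,Z′,x). This state has smaller rank than η, a contradiction.

Now suppose G′ contains a collision. Then y_i is a permitted exit of (G′,Z′). Its jumps are the edges on which it is the culprit; by the choice of i, it is teleported nowhere else. Its landing state on a jump is the target of the colliding pair. That state is occupied by an earlier token of a different colour, and hence of a different thread.

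By Lemma 3(c), one of these collisions is downward. Follow a trial in G′ from its launch through this collision, to a vertex x. The tokens that remain active are exactly y₁,…,y_{i−1}. By (1), the prefix and colouring of the modified run are those of η(G′,Z′,x).

Compare the modified and unmodified runs along this path. Just after their first loud step they have the same prefix and colouring. From then on, the prefix of the modified run is contained in that of the unmodified run, and the colours agree on it. Indeed, the locked scope is a prefix of the other scope. If it contains a collision, both runs have that same first collision. If it does not, both runs retain all of it.

Both runs therefore have the final downward collision, after which the unmodified run is open. It has reached η(G′,Z′,x) from η by a run containing a loud step. This again contradicts the minimality of the rank of η.

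So Paths(T) is realisable, and Lemma 6 completes the proof of Theorem 5. ∎

## 5. A game for covering a language

We return to A and L, and treat the *finite version* and the *countable version* of the problem together.

### 5.1 Normal forms

We use the reductions of [6], recalled here for completeness.

For the finite version, take a copy A_p of A for each even priority p. In A_p, replace priorities below p by 1, priority p by 2, and priorities above p by 3. A new initial state chooses a copy. Each resolver σ of A gives finitely many resolvers that together accept W(σ).

For the countable version, also add an initial copy of A with all priorities 1, from which any transition may enter any A_p. Redirect transitions into states of priority 3 to a sink of priority 1, and delete those states. Each σ gives countably many resolvers that together accept W(σ), one for each p and each entry time.

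Conversely, each resolver of a new automaton projects to a resolver of A that accepts at least the same words, and this projection preserves being finite-state. So we may assume the priorities lie in {1,2,3} in the finite version and in {1,2} in the countable version.

Let n = |Q|, and let D be a deterministic parity automaton for L.

### 5.2 The game

The players are Eve and Spoiler. A position consists of a *pool* and an *inner order*.

In the finite version the pool is an order over Q. In the countable version it is a subset of Q. Initially it consists of q₀.

The inner order is an order over Q × {1,…,n+1} × {1,2,3}, and is initially empty. The play is divided into rounds. A triple (q,α,c) records a token's state, its value at the start of the round, and the greatest priority it has seen during the round.

Each turn proceeds as follows.

1. Spoiler chooses a letter a.
2. In the finite version, Eve chooses a move from the pool, consisting of a-transitions. In the countable version, the pool is replaced by the set of its a-successors.
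3. Eve chooses a move from the inner order. Its pairs have the form ((q,α,c), (q′,α,max(c,Ω(q′)))), where (q,a,q′) ∈ Δ and q′ is in the new pool.
4. Spoiler may end the round by announcing a map φ: Q → {1,…,n+1}. The round is judged as described below. Eve then chooses a new inner order of triples (q,φ(q),1), with each q in the pool.

When a round ends, a triple (q,α,c) is *neutral* if c = 1 and φ(q) = α. It *falls* if c = 3 or φ(q) < α. Spoiler *wins the round* if all triples of the inner order are neutral, or the first non-neutral one falls.

Spoiler wins the play if at least one of the following holds.

- **(W1)** In the finite version, the pool moves are descending.
- **(W2)** Some round never ends, and its inner moves are descending.
- **(W3)** The word is in L, there are infinitely many rounds, and Spoiler wins all but finitely many of them.

This is a finite game with an ω-regular winning condition.

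**Proposition 7.** If finitely many (respectively, countably many) resolvers cover L, then Eve wins the corresponding version of the game.

*Proof.* In the finite version, Eve uses her resolvers in a fixed order for the pool. At the start of each new round she uses the same resolvers for the inner order, sorted by the last round in which they saw priority 3. Those that have never seen it come first, the most recent come last, and ties are broken by index. Lemma 4 excludes (W1) and (W2).

Suppose (W3) holds. Let I be the set of resolvers that see priority 3 finitely often. Eventually they see it no more and form a fixed initial segment of the list. From then on, in each round won by Spoiler, either all members of I are neutral or their vector of values decreases lexicographically. So eventually they are always neutral, and see only priority 1. The other resolvers see priority 3 infinitely often. Thus all resolvers reject a word of L, a contradiction.

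In the countable version, Eve uses the first r resolvers, in their fixed order, after the r-th announcement. Lemma 4 excludes (W2). There is no priority 3, so under (W3) the same lexicographic argument applies to every fixed initial segment of the resolvers. Again they would all reject. ∎

**Proposition 8.** If Eve wins the finite version, then finitely many finite-state resolvers cover L. If she wins the countable version, then the countable family of all finite-state resolvers covers L.

*Proof.* Fix a finite-memory winning strategy for Eve. Form its reachable graph, with one edge for each possible turn. Labelled by the inner moves, and restricted to turns that do not end a round, this graph is a system with no descending path. In the finite version the same holds for the whole graph labelled by the pool moves.

Theorem 5 gives an exact *inner team* for the start of each round. This team also supplies the steps of the last turn of the round, since Eve moves before Spoiler decides to end it. In the finite version we also get an exact *pool team* for the whole play.

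Suppose the conclusion fails.

**Step 1: limit graphs.** In the finite version, enumerate the finite-state resolvers and choose w_j ∈ L rejected by the first j of them. In the countable version, choose w ∈ L rejected by all of them, and put w_j = w for all j.

An *observer* is a complete deterministic finite automaton over Σ, with all states reachable, whose state determines the state of D and the set of reachable states of A. An observer M′ *refines* M if its state determines the state of M.

There are countably many observers. By a diagonal argument, pass to a subsequence such that, for every observer M, the set of transitions used infinitely often on w_j is eventually independent of j. These transitions form a strongly connected graph G(M). If M′ refines M, then G(M′) maps onto G(M). The greatest D-priority on G(M) is an even number d that does not depend on M.

Call q ∈ Q *available* at a state x of M if:

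- in the finite version, some resolver that is a function of the state of M has value q at x;
- in the countable version, q is in the reachable set determined by x.

Availability persists under refinement. On an edge of G(M), permit the transitions of A on that letter between available states of priority less than 3. Call a token on G(M) *live* if all its steps are permitted.

**Step 2: live tokens see only priority 1.** Suppose a live token z sees priority 2.

In the countable version, take a prefix of w after which M uses only transitions of G(M). A finite-state resolver can follow a fixed run on this prefix to the state of z, and then follow z. It accepts w, a contradiction.

In the finite version, for each vertex x of G(M) choose a resolver σ_x witnessing that z(x) is available. Define a new resolver that starts by following any σ_x. When it is following σ_x and M visits x, it switches to z. When it is following z at a vertex x′ and the next transition is outside G(M), it switches to σ_{x′}. This resolver is finite-state. For all large j it eventually follows z forever on w_j, and so accepts w_j. This is a contradiction.

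**Step 3: saturation.** The graphs G(M) with lists of live tokens form a setting. An extension refines the observer and appends live tokens.

To verify (E), let H be complete over G(M). Define M′ on the vertices of H together with the states of M outside G(M). It simulates H on transitions of G(M). Initially, and on every other transition, it enters a fixed state over the current state of M. Keep only its reachable part. Then G(M′) is a subgraph of H, as required.

Apply Lemma 3, obtaining M, Z and b. The list Z may be empty. Put S = Z(b). Let φ(q) be the thread number of q at b if q ∈ S, and n+1 otherwise. By Lemma 3(a), every live token on any refinement is in S at base vertices.

**Step 4: a rule for ending rounds.** Let Spoiler end the round, announcing this φ, as soon as all of the following hold:

1. M is at b.
2. D has seen priority d during the round.
3. Every triple (q,α,c) of the inner order has c = 3 or q ∈ S.

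With this rule, Eve's strategy and the teams become finite-state functions of the input word. Let M₁ refine M and record all these data, including whether a round has just ended. In the finite version, the tokens of the pool team are resolvers that are functions of the state of M₁. So in both versions the inner tokens always occupy available states.

Some transition of G(M₁) ends a round. Otherwise a single inner team runs throughout G(M₁), and the third components of its tokens are constant. Those with c < 3 project to live tokens, so they are in S at base vertices. All three conditions would then be met at a base vertex.

Moreover, G(M₁) has a vertex s at which a round starts, such that Spoiler loses every complete round from s within G(M₁). Otherwise he could reach G(M₁) and then win round after round inside it. By condition 2 the word would lie in L, so (W3) would hold against Eve's winning strategy.

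**Step 5: the contradiction.** Let y₁⋯y_k be the inner team launched at s. Give each token that starts in S a home token in Z with the same A-state at s.

Define a complete graph over G(M₁) by repeating the following procedure.

- Select a round starting at s, and let copies of the y_i follow their A-states during that round.
- At its end, each copy that has a home rides there if it is in a state of its home thread. Otherwise it is teleported home. Copies without homes are ignored between selected rounds.
- When all rides have finished, select the next round that starts at s.

As in Step 3, this graph contains G(M₂) for some refinement M₂ of M₁. Since G(M₂) maps onto G(M₁), no stage of the procedure lasts throughout G(M₂). So G(M₂) contains selected rounds, and each of its steps in a selected round lies on a complete one. Spoiler loses all these rounds.

Let i be the least index such that y_i is non-neutral at the end of some selected round in G(M₂). All earlier tokens are neutral in all these rounds. Hence y_i never falls in them.

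Therefore y_i sees no priority 3 in these rounds. By condition 3 it ends each of them in S, and its final value is at least its starting value. Its starting value is thus at most n, so it starts in S and has a home. Apart from teleportations, its copy on G(M₂) makes only permitted steps.

If the copy is never teleported, it is live and always ends a selected round with its starting value. Being non-neutral in some round, it sees priority 2. This contradicts Step 2.

Otherwise the copy is a permitted exit, whose jumps are its teleportations. All its landing states lie in threads numbered higher than its home thread. This contradicts Lemma 3(c). ∎

Propositions 7 and 8 prove decidability, and show that finite-state resolvers suffice.

## 6. Solving the game in exponential time

The monitor has exponentially many states, so determinising the property of being descending could cost a second exponential. Instead we let Spoiler follow polynomially many monitor runs.

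A *slot* is empty or holds a monitor state, which is updated on each move. Between moves, its contents may be overwritten.

**Lemma 9.** For moves over a set of N states, there is an online rule for managing 3N² slots with the following property. On every descending sequence, some slot is overwritten only finitely often and makes infinitely many loud steps.

*Proof.* Enumerate all monitor runs by starting time, breaking ties in a fixed way. At each time, scan the runs already started in this order, and select each one unless it is redundant. A run is *redundant* if:

- some already selected runs currently have the same prefix P and the same mode as it; and
- any two states that have equal colours in each of those runs also have equal colours in it.

For a fixed prefix and mode, every selection after the first strictly refines a partition of P. There are at most N prefixes and three modes, so at most 3N² runs are selected. Keep each selected run in one slot for as long as it stays selected.

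Let ρ be the first run in the enumeration with infinitely many loud steps. From some time on, all earlier runs are quiet. Suppose ρ is redundant at a later time, as witnessed by runs ρ₁,…,ρ_r.

These runs have the same scope as ρ, and a collision for ρ would give a collision for one of them. So the next step of ρ is quiet too, and the prefixes and modes remain equal. The condition on colours also persists, because all these runs inherit colours along the same pairs. By induction ρ is quiet forever, a contradiction.

Hence ρ is eventually always selected. ∎

Modify the game by giving Spoiler such slots for the pool moves and for the inner moves. All inner slots are overwritten when a round ends. Replace (W1) and (W2) by the condition that some slot is overwritten finitely often and makes infinitely many loud steps.

The winner does not change. The new condition implies (W1) or (W2), so a winning Eve can ignore the slots. A winning Spoiler can manage them by Lemma 9. It does not matter that this rule uses unbounded memory.

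The inner state set has size O(n²). Orders, moves, announcements, slot contents and states of D all have descriptions of polynomial length. So the product of the modified game with D has exponential size.

Its winning condition is a polynomial-size Boolean combination of statements that an event occurs infinitely often. The events are that a given slot is overwritten, a given slot makes a loud step, a round ends, Spoiler loses a round, and D sees a given priority.

A latest appearance record over these polynomially many events yields a parity game with exponentially many vertices and polynomially many priorities. This game can be solved in exponential time, which completes the proof of Theorem 1. ∎

**Remark.** The proof gives no explicit bound on the number of resolvers. When a finite cover exists, its least size can be computed by solving the k-token game for k = 1, 2, …. I do not know whether the doubly exponential bound known for low indices [6] holds in general.
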